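# The Torelli problem for logarithmic sheaves of hypersurface arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two simple normal crossing divisors in $\mathbb P^n$, with components of degree at least three, have isomorphic bundles of logarithmic 1-forms. Apart from single hypersurfaces of Sebastiani–Thom type, this happens only for confocal Fermat hypersurfaces. We also prove a Torelli theorem for singular divisors, and generic Torelli for all but finitely many multidegrees in each dimension. Finally, we disprove Dolgachev's conjecture that Gale duality preserves stability.

## 1. Introduction

We work over $\mathbb C$. Let $\mathbb P^n$ be the space of lines in $V=\mathbb C^{n+1}$, with $n\ge2$. For a reduced divisor $D$, let $\mathcal E_D$ be the sheaf of rational 1-forms generated by $\Omega^1_{\mathbb P^n}$ and the logarithmic differentials of local equations of the irreducible components of $D$ [CHKS].

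If $D$ has simple normal crossings (SNC), then $\mathcal E_D=\Omega^1(\log D)$. If the components are normal, then $\mathcal E_D$ is Dolgachev's sheaf $\tilde\Omega^1(\log D)$ [D]. The Torelli problem of Dolgachev and Kapranov asks when this sheaf determines $D$.

### Previous results

* **Hyperplanes.** An SNC arrangement of at least $n+3$ hyperplanes is determined unless it osculates a rational normal curve (Dolgachev–Kapranov [DK], Vallès [V]). Dolgachev [D] posed the problem for arbitrary hyperplane arrangements, and Faenzi–Matei–Vallès [FMV] solved it.
* **One smooth hypersurface.** It is determined unless its equation is a sum of forms in disjoint sets of variables (Ueda–Yoshinaga [UY]). Such an equation is said to be of *Sebastiani–Thom type*.
* **Several hypersurfaces.** Angelini [A1, A2] proved Torelli under a general position hypothesis, when each degree $d$ that occurs does so at least $\binom{n+d}{n}+3$ times. She also showed that it fails for two quadrics and for some small arrangements of a conic and lines. See [BHM] for related results on other varieties.

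### New results

Choose coordinates $x_0,\dots,x_n$ and distinct numbers $\lambda_0,\dots,\lambda_n$. The corresponding *confocal family* of degree $e$ consists of the hypersurfaces
$$F_a=\sum_{k=0}^n\frac{x_k^e}{\lambda_k-a}\quad(a\ne\lambda_0,\dots,\lambda_n),\qquad F_\infty=\sum_{k=0}^n x_k^e .$$
For $e=1$ these are hyperplanes osculating a rational normal curve. For $e=2$ they are confocal quadrics. Any finite union of members is SNC, since the minors of a Cauchy matrix are nonzero.

**Theorem A.** *Let $D\neq D'$ be SNC divisors in $\mathbb P^n$, and suppose that all components of $D$ have degree at least $3$. Then $\Omega^1(\log D)\cong\Omega^1(\log D')$ if and only if one of the following holds in suitable coordinates.*

*(a) $D=\{p_1+\dots+p_k=0\}$ and $D'=\{\mu_1p_1+\dots+\mu_kp_k=0\}$, where the $p_\alpha$ are forms in disjoint sets of variables, $\mu_\alpha\in\mathbb C^*$, and both divisors are smooth.*

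*(b) $D$ and $D'$ consist of the same number $m\ge2$ of members of one confocal family.*

There is no genericity assumption and no restriction on the number of components.

The next theorem allows singular components and arbitrary intersections. Call an irreducible hypersurface *rigid* if its group of projective automorphisms is finite. Smooth hypersurfaces of degree at least $3$ are rigid.

**Theorem B.** *Let $D\ne D'$ be reduced divisors with $\mathcal E_D\cong\mathcal E_{D'}$, and suppose that the components of $D$ are rigid. Let $e$ be their least degree.*

*Then the components of $D$ not contained in $D'$ all have degree $e$ and are projectively equivalent to one another. If there is only one, it is of Sebastiani–Thom type or has a point of multiplicity at least $e-1$.*

The third theorem allows all degrees.

**Theorem C.** *For every reduced divisor $D_0$ and a general hypersurface $Y$ of degree at least $8$, the sheaf $\mathcal E_{D_0\cup Y}$ determines $D_0\cup Y$ among reduced divisors.*

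*For each $n$ and all but finitely many tuples $(d_1,\dots,d_m)$, with $m$ arbitrary, a general arrangement of hypersurfaces of degrees $d_1,\dots,d_m$ is determined by its logarithmic bundle.*

Section 7 disproves the conjecture at the end of [D, §4].

I do not classify all exceptional divisors containing hyperplanes or quadrics, nor determine the finite exceptional set in Theorem C. Example 6 shows that new phenomena occur when a hyperplane is present.

The main idea is that a failure of Torelli produces a linear system of hypersurfaces on which a group acts with an open orbit and finite generic stabilizer. In the SNC case, when at least two components change, this group must be a maximal torus.

## 2. The equations of an isomorphism

Let $S=\mathbb C[x_0,\dots,x_n]$. An endomorphism $\theta$ of $V$ acts on $S$ as a linear vector field:
$$\theta(f)(x)=df_x(\theta x).$$
For a 1-form $\alpha$ and $M\in\operatorname{End}V$, put $(M^*\alpha)_x(v)=\alpha_x(Mv)$.

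An irreducible form $f$ is rigid exactly when $\theta\mapsto\theta(f)$ is injective. Equivalently, $\theta(f)\in\mathbb Cf$ forces $\theta$ to be scalar. A rigid form has degree at least $3$ and does not define a cone. The injectivity holds for every nonsingular form of degree at least $3$, in any number of variables: its partial derivatives form a regular sequence and so have no linear syzygy.

Let $D$ have irreducible equations $f_1,\dots,f_m$, of degrees $d_i$. Put $\omega_i=df_i/f_i$ and
$$N_D=\sum_kS\,dx_k+\sum_iS\,\omega_i .$$
In a relation among these generators, the coefficient of $\omega_i$ is divisible by $f_i$. Hence the relations $f_i\omega_i-df_i$ give a graded resolution
$$0\to\bigoplus_iS(-d_i)\to S(-1)^{n+1}\oplus S^m\to N_D\to0. \tag{0}$$
It is minimal if no $d_i$ equals $1$. In all cases the Hilbert series of $N_D$ determines $m$ and the degrees. Also $N_D$ has depth at least $2$, so it is the module of twisted sections of its sheaf.

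Contraction with the Euler field gives a split surjection $\iota:N_D\to S$. The sheaf of its kernel is $\mathcal E_D$. Thus $\mathcal E_D\cong\mathcal E_{D'}$ if and only if there is a graded isomorphism
$$\Phi:N_D\to N_{D'},\qquad \iota\Phi=\iota .$$

Fix such a $\Phi$. Let $g_1,\dots,g_m$ be the irreducible equations of $D'$, of degrees $e_j$, and put $\eta_j=dg_j/g_j$. The values of $\Phi$ on the generators give $M,\theta_j\in\operatorname{End}V$ and constants $c_{ij}$ such that
$$\Phi(df)=M^*df-\sum_j\theta_j(f)\eta_j\quad(f\in S),\qquad \Phi(\omega_i)=-\sum_jc_{ij}\eta_j .$$
Apply $\Phi$ to $f_i\omega_i=df_i$. We obtain forms $h_{ij}$ of degree $d_i-e_j$ with
$$\theta_j(f_i)=c_{ij}f_i+h_{ij}g_j, \tag{1}$$
$$M^*df_i=\sum_jh_{ij}\,dg_j. \tag{2}$$
The condition $\iota\Phi=\iota$ gives
$$M=1+\sum_je_j\theta_j. \tag{3}$$

The matrix $H=(h_{ij})$ is the induced map on the left terms of the resolutions (0). If there are no linear components, minimality shows that $M$ and $H$ are invertible.

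Equation (1) is a version, for hypersurfaces, of the unstable hyperplane condition of [V].

**Lemma 1.** *If $\theta_jx=\lambda x$ for a constant $\lambda$ and all $x$ with $g_j(x)=0$, then $\{g_j=0\}$ is a component of $D$.*

*Proof.* Otherwise (1) gives $c_{ij}=\lambda d_i$ for every $i$. Checking on generators, the residue of $\Phi(\alpha)$ along $g_j$ is then $-\lambda\,\iota(\alpha)$ modulo $g_j$, for all $\alpha\in N_D$. So every element of $N_{D'}$ killed by $\iota$ has zero residue along $g_j$. This is false for $\ell\eta_j-e_j\,d\ell$, with $\ell$ a general linear form. ∎

## 3. An open orbit, and the proof of Theorem B

Assume from now through Section 5 that $D\ne D'$ and that all $f_i$ are rigid. Number and scale the equations so that $f_i=g_i$ for $i>r$, while none of $f_1,\dots,f_r$ is proportional to any $g_j$. Then $r\ge1$.

Suppose $j>r$. Equation (1) with $i=j$ shows that $\theta_j$ is scalar. Equation (1) with $i\ne j$ then gives $h_{ij}=0$.

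Suppose $j\le r$. By Lemma 1, $\theta_j$ is not scalar. Rigidity gives $h_{ij}\ne0$ for every $i$, so $e_j\le d_i$ for every $i$.

The two lists of degrees agree. Therefore $f_1,\dots,f_r,g_1,\dots,g_r$ all have the least degree $e$. Moreover,
$$(h_{ij})_{i,j\le r}\ \text{ is an invertible constant matrix with no zero entry.} \tag{4}$$
For $i\le r$, the sum in (2) runs only over $j\le r$.

We use Harrison's center [H] of a form $f$ of degree $e\ge3$:
$$Z(f)=\{z\in\operatorname{End}V: z^*df\text{ is closed}\}.$$
For $z\in Z(f)$ put $z\cdot f=z(f)/e$, so that $z^*df=d(z\cdot f)$.

Let $\tilde f$ be the symmetric multilinear form of $f$. Then $z\in Z(f)$ means that $z$ can be moved from one argument of $\tilde f$ to any other. For $z,z'\in Z(f)$ this gives
$$\tilde f(zz'u,v,w,\dots)=\tilde f(u,zv,z'w,\dots)=\tilde f(z'zu,v,w,\dots).$$
So, if $f$ does not define a cone, $Z(f)$ is a commutative algebra. It is contained in $Z(z'\cdot f)$, and $z\cdot(z'\cdot f)=(zz')\cdot f$. Two further facts follow from the multilinear description.

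* An idempotent other than $0$ and $1$ splits $f$ as a sum of forms in disjoint variables.
* If $z^2=0$ and $zv\ne0$, then $\tilde f(zv,zv,\dots)=0$. Thus $[zv]$ is a point of multiplicity at least $e-1$.

Put
$$Z=\bigcap_{i\le r}Z(f_i),\qquad \Lambda=\sum_{i\le r}Z\cdot f_i\subset S_e .$$
By (2), we have $M\in Z$ and $M\cdot f_i=\sum_{j\le r}h_{ij}g_j$ for $i\le r$. Hence also $\Lambda=\sum_{j\le r}Z\cdot g_j$.

Let $G\subset GL(V)$ be the identity component of the stabilizer of $\Lambda$. Its Lie algebra is $\mathfrak g=\{\theta:\theta(\Lambda)\subset\Lambda\}$.

**Proposition 2.** *The space $\mathfrak g$ is spanned by $Z$ and the spaces $Z\theta_j$, $j\le r$, and $[Z,\theta_j]\subset Z$. For every $i\le r$, the map*
$$\mathfrak g\to\Lambda,\qquad\theta\mapsto\theta(f_i)$$
*is bijective.*

*Proof.* For any $z,\theta\in\operatorname{End}V$, the Lie derivative satisfies
$$L_\theta(z^*df)=z^*d(\theta(f))+[z,\theta]^*df .$$
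Take $z\in Z$, $\theta=\theta_j$ and $f=f_i$, with $i,j\le r$. The left side is closed. So is the first term on the right, since $\theta_j(f_i)\in\Lambda$ by (1). Hence $[z,\theta_j]\in Z$, and
$$\theta_j(z\cdot f_i)=z\cdot\theta_j(f_i)+[z,\theta_j]\cdot f_i .$$
Thus $\theta_j\in\mathfrak g$.

Clearly $Z\subset\mathfrak g$. For $f\in\Lambda$ we have $(z\theta_j)(f)=\theta_j(z\cdot f)$, so $Z\theta_j\subset\mathfrak g$ as well. Finally,
$$(z\theta_j)(f_i)\equiv h_{ij}\,z\cdot g_j\pmod{Z\cdot f_i}.$$
By (4), evaluation at $f_i$ maps $Z+\sum_{j\le r}Z\theta_j$ onto $\Lambda$. It is injective on $\mathfrak g$ by rigidity. ∎

*Proof of Theorem B.* By Proposition 2, each of $f_1,\dots,f_r$ has an open $G$-orbit in $\Lambda$. There is only one open orbit, so these forms are projectively equivalent.

If $r=1$, then $g_1$ is proportional to $M\cdot f_1$, so $M$ is not scalar. The algebra $Z(f_1)$ therefore contains a nontrivial idempotent or a nonzero element of square zero. These give the two stated alternatives. ∎

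If $g_j$, with $j\le r$, is rigid, then its orbit has dimension $\dim\mathfrak g=\dim\Lambda$. So it also lies in the open orbit.

## 4. Normal crossings force a torus

**Proposition 3.** *Suppose that $D$ and $D'$ are SNC and $r\ge2$. In suitable coordinates, $\mathfrak g$ is the algebra of diagonal matrices and $\Lambda=\langle x_0^e,\dots,x_n^e\rangle$.*

In this section, the indices on $f_i$, $g_j$ and $\theta_j$ are at most $r$.

### Step 1. The system $\Lambda$ has no base points

The $f_i$ are nonsingular, so $Z$ has no nonzero nilpotents. Thus $V=\bigoplus V_\alpha$, with $Z$ the algebra of operators that are scalar on each block. Every $f\in\Lambda$ is the sum of its restrictions to the blocks, and each summand lies in $\Lambda$.

For $z\in Z$, the commutator $[z,\theta_j]$ has zero diagonal blocks and lies in $Z$. It therefore vanishes. By Proposition 2, $Z$ is central in $\mathfrak g$.

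If $\Lambda$ has a base point, it has one in some $\mathbb P(V_\alpha)$. Let $B$ be the base locus in that subspace. At points of $V_\alpha$, each $df_i$ vanishes on the other blocks. The SNC condition therefore makes $B$ a smooth complete intersection of $r\ge2$ hypersurfaces of degree $e\ge3$ in $\mathbb P(V_\alpha)$.

Such a complete intersection has no nonzero vector fields. This is clear in dimension $0$, and in dimension $1$ the genus is at least $2$. In higher dimension it holds for every smooth complete intersection other than a linear space or a quadric [B, §3].

Every $\theta\in\mathfrak g$ is tangent to $B$, so the $2\times2$ minors of $(x,\theta x)$ vanish on $B$. The ideal of $B$ in $\mathbb P(V_\alpha)$ contains no nonzero quadric. Hence $\theta$ is scalar on $V_\alpha$. By Proposition 2, $\Lambda|_{V_\alpha}$ is one-dimensional. This contradicts the transversality of $f_1$ and $f_2$ along $B$.

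### Step 2. Restriction to submodules

Let $U\ne0$ be a $G$-submodule of $V$. Write $\Lambda_U$ and $\mathfrak g_U$ for the restrictions of $\Lambda$ and $\mathfrak g$.

The forms $f_i|_U$ and $g_j|_U$ lie in the open orbit of $\Lambda_U$. By Step 1 and Bertini's theorem, they are nonzero and nonsingular. Consequently
$$\mathfrak g_U\to\Lambda_U,\qquad\theta\mapsto\theta(f_i|_U)\quad\text{is bijective.} \tag{5}$$

### Step 3. Simple submodules

**Lemma 4.** *Every simple submodule $U\subset V$ is a line.*

*Proof.* Suppose $\dim U\ge2$, and restrict all forms and operators to $U$. Since $\mathfrak g_U$ acts irreducibly, $\mathfrak g_U=\mathbb C\oplus\mathfrak s$ with $\mathfrak s\neq0$ semisimple. Put $s=\dim\Lambda_U$, so that $\dim\mathfrak s=s-1$.

By Schur's lemma $Z$ acts by scalars. Hence the $f_i$ span $\Lambda_U$, and so do the $g_j$. If $M$ acts by $\mu$, then
$$\mu f_i=\sum_jh_{ij}g_j. \tag{6}$$

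**Case 1: the $g_j$ are linearly independent.** Both $(f_i)$ and $(g_j)$ are then bases of $\Lambda_U$. Let $\pi_j$ be the projector onto $g_j$ in the second basis. By (1) and (6), $\theta_j-\mu\pi_j$ is diagonal in the first basis.

View $\mathfrak s$ as a Lie algebra of matrices in the basis $(f_i)$. The $\theta_j$ and the scalars span $\mathfrak g_U$. So there are linear forms $\beta_i$ on $\mathfrak s$ such that
$$X+\operatorname{diag}(\beta_1(X),\dots,\beta_s(X))$$
is diagonal in the basis $(g_j)$, for all $X\in\mathfrak s$. These operators commute.

Write $\phi_{ik}(X)=X_{ik}$ and $\beta_{ik}=\beta_i-\beta_k$. Commutativity says
$$\phi_{ik}([X,Y])=\phi_{ik}(X)\beta_{ik}(Y)-\beta_{ik}(X)\phi_{ik}(Y). \tag{7}$$
Taking $i=k$ gives $[X,Y]_{kk}=0$, that is,
$$\sum_{i\ne k}\phi_{ki}\wedge\phi_{ik}=0. \tag{8}$$
By (5), $X\mapsto Xf_k$ maps $\mathfrak s$ onto $\Lambda_U/\mathbb Cf_k$. Thus $\phi_{ik}\ne0$ whenever $i\ne k$.

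Identify $\mathfrak s^*$ with $\mathfrak s$ by the Killing form. For $\phi=\phi_{ik}$ and $\beta=\beta_{ik}$, with $i\ne k$, equation (7) becomes
$$[\phi,X]=\langle\phi,X\rangle\beta-\langle\beta,X\rangle\phi .$$
Since $\operatorname{ad}\phi\ne0$, the vectors $\phi,\beta$ are independent, and they span the image of $\operatorname{ad}\phi$. A nonzero adjoint orbit in a simple Lie algebra has dimension at least $2$, with equality only for $\mathfrak{sl}_2$. So $\phi$ and $\beta$ lie in one ideal isomorphic to $\mathfrak{sl}_2$.

Taking $X=\phi$ gives $\langle\phi,\phi\rangle=\langle\beta,\phi\rangle=0$. Therefore $\langle\beta,\beta\rangle\ne0$, since $\mathfrak{sl}_2$ has no isotropic plane. Taking $X=\beta$ gives $[\beta,\phi]=\langle\beta,\beta\rangle\phi$.

Thus $\operatorname{ad}\beta$ has eigenvalues $0,\pm\langle\beta,\beta\rangle$ on this ideal. Computing the Killing form gives $\langle\beta,\beta\rangle=2\langle\beta,\beta\rangle^2$. Hence
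$$\langle\beta_{ik},\beta_{ik}\rangle=\tfrac12\qquad(i\ne k).$$

For fixed $k$, the Gram matrix of the $\beta_{ik}$, $i\ne k$, has $1/2$ on the diagonal and $1/4$ elsewhere. These vectors are therefore independent.

On the other hand, $\phi_{ik}$ and $\phi_{ki}$ are opposite root vectors for $\beta_{ik}$ in the same $\mathfrak{sl}_2$. Their bracket is a nonzero multiple of $\beta_{ik}$. Applying the bracket to (8) gives a nontrivial relation among the $\beta_{ik}$, a contradiction.

**Case 2: the $g_j$ are linearly dependent.** Let $p_i:\Lambda_U\to\mathfrak s$ be the inverse of (5), followed by projection to $\mathfrak s$. It is surjective with kernel $\mathbb Cf_i$. If $\bar\theta_j$ denotes the projection of $\theta_j$, then (1) gives
$$p_i(g_j)=\bar\theta_j/h_{ij}.$$
No $\bar\theta_j$ is zero, since otherwise all $f_i$ would be proportional to $g_j$. By (4), the $p_i$ are pairwise nonproportional.

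Take a minimal relation $\sum_{j\in K}w_jg_j=0$. Here $|K|\ge2$. For each $i$, the vector $(w_j/h_{ij})_{j\in K}$ is a relation among the $\bar\theta_j$, $j\in K$. By (4), these vectors are not all proportional.

So $p_i$ maps the $(|K|-1)$-dimensional space $\langle g_j:j\in K\rangle$ to a space of dimension at most $|K|-2$. The former space must therefore contain every $f_i$, and so equals $\Lambda_U$.

It follows that $r\ge|K|=s+1$, and that the relations among the $\bar\theta_j$, $j\in K$, form a plane. Hence the $p_i$ lie in a pencil $p(a)$, $a\in\mathbb P^1$, at distinct points $a_i$.

The maximal minors of $p(a)$ give a $\Lambda_U$-valued binary form $\gamma(a)$ of degree $s-1$ with $p(a)\gamma(a)=0$. Each $\gamma(a_i)$ is a nonzero multiple of $f_i$. These vectors span $\Lambda_U$, so $\gamma$ parametrizes a rational normal curve.

Let $[a,b]$ be the equation of the diagonal in $\mathbb P^1\times\mathbb P^1$. Then
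$$p(a)\gamma(b)=[a,b]\,\Theta(b),$$
where $\Theta$ is a binary form of degree $s-2$ whose values span $\mathfrak s$. By the definition of $p_i$,
$$\Theta(b)\gamma(a)\in\langle\gamma(a),\gamma(b)\rangle \tag{9}$$
holds for $a=a_i$ and $b\ne a_i$.

We claim that (9) holds for general $(a,b)$. Use an affine parameter in which all $a_i$ are finite, and fix a general $b$. Let $\pi:\Lambda_U\to\Lambda_U/\mathbb C\gamma(b)$ be the projection. Consider the linear maps $T$, with the same source and target, for which
$$T\gamma(a_i)=t_i\,\pi\gamma(a_i)\quad\text{for some }t_i\in\mathbb C,\qquad i=1,\dots,s+1.$$
There is a relation $\sum_{i\le s+1}u_i\gamma(a_i)=0$ with all $u_i\ne0$. So $(u_it_i)$ is a relation among the $s+1$ vectors $\pi\gamma(a_i)$, which span a space of dimension $s-1$. The maps $T$ therefore form a space of dimension at most $2$.

This space contains two independent elements: $\pi$, and the linear map $\gamma(a)\mapsto\pi\gamma(a)/(a-b)$. The latter exists because the right side is polynomial in $a$ of degree at most $s-2$. Thus $\pi\Theta(b)$ is a combination of these two maps, which proves the claim.

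The form $(\gamma(a)\wedge\gamma(b))/[a,b]$ has bidegree $(s-2,s-2)$. It vanishes nowhere, because $\gamma$ is an embedding. By (9),
$$\gamma(a)\wedge\Theta(b)\gamma(a)=Q\cdot\frac{\gamma(a)\wedge\gamma(b)}{[a,b]},$$
where $Q$ is a scalar form of bidegree $(s,0)$. At a zero $a_0$ of $Q$, the vector $\gamma(a_0)$ is a common eigenvector of $\mathfrak s$.

By semisimplicity, $\Lambda_U=\mathbb C\oplus\Lambda_1$ as an $\mathfrak s$-module, with trivial first summand. By (5), there is $f\in\Lambda_1$ for which $\mathfrak s\to\Lambda_1$, $X\mapsto Xf$, is bijective. So the semisimple group has an open orbit in $\Lambda_1$.

But the determinant of this map, as a function of $f$, is a nonzero invariant homogeneous polynomial of positive degree. This is incompatible with an open orbit. ∎

### Step 4. Complete reducibility

Let $U$ be a nonzero semisimple submodule. By Lemma 4, $\mathfrak g_U$ is diagonal in some basis. Step 1 and (5) give
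$$\dim U\le\dim\Lambda_U=\dim\mathfrak g_U\le\dim U.$$
Thus $\mathfrak g_U$ is the full diagonal algebra, and $\Lambda_U$ is spanned by monomials. Having no base points, $\Lambda_U$ is spanned by the $e$-th powers of the coordinates. Proposition 3 now follows from the next lemma.

**Lemma 5.** *The $G$-module $V$ is semisimple.*

*Proof.* Otherwise choose a minimal nonsemisimple submodule $U$. It has a unique maximal submodule $U'$, which is nonzero and semisimple. By the preceding paragraph, $U'=\bigoplus_{k=1}^q\mathbb Cw_k$, with pairwise distinct characters. Put $T=U/U'$ and $t=\dim T$.

Let $\mathfrak r$ be the Lie algebra of the unipotent radical of the image of $G$ in $GL(U)$. It acts trivially on $U'$ and on $T$. So it is a submodule of $\bigoplus_k\operatorname{Hom}(T,\mathbb Cw_k)$. These summands are simple. They are pairwise nonisomorphic, since $G$ is connected and their determinants differ. Thus $\mathfrak r$ is a sum of some of them.

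Identify $T$ with a complement to $U'$ that is stable under a Levi subgroup. If the $k$-th summand were missing from $\mathfrak r$, then $T+\sum_{l\ne k}\mathbb Cw_l$ would be a proper submodule not contained in $U'$. Hence $\mathfrak r=\operatorname{Hom}(T,U')$.

Use coordinates $x_1,\dots,x_q$ on $U'$ and $y$ on $T$. The space $\Lambda_U$ contains forms congruent to $x_k^e$ modulo $(y)$. It is stable under all $\ell(y)\,\partial/\partial x_k$ with $\ell$ linear. So for every nonzero form $P(y)$ of degree $a\le3$, it contains an element whose part of lowest degree in $y$ is $P(y)x_k^{e-a}$.

Count these elements for $a=0,1,2$ and all $k$, and for $a=3$ and $k=1$. Since $\binom{t+2}3\ge t^2$, we get
$$\dim\Lambda_U\ge q\Big(1+t+\binom{t+1}2\Big)+\binom{t+2}3>q+qt+t^2\ge\dim\mathfrak g_U .$$
This contradicts (5). ∎

## 5. Proof of Theorem A

We use two elementary facts about confocal families.

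* A Möbius change of the parameter gives the same family, after transforming the $\lambda_k$ and rescaling the coordinates.
* The reciprocals of the coefficients of the members fill out the part of a projective line where no coordinate vanishes. So, in given diagonal coordinates, two members determine the family.

### Sufficiency

Let $g$ be a nonsingular form of degree $e$, and let $M\in Z(g)$ be invertible. For $a$ not an eigenvalue of $M$, put $q_a=(M-a)^{-1}\cdot g$. Set $\theta=(M-1)/e$, and define a map on rational 1-forms by
$$\Phi(\alpha)=M^*\alpha-\alpha(\theta x)\,\frac{dg}{g}.$$
Then $\iota\Phi=\iota$. From $M^*dq_a=a\,dq_a+dg$ and $\theta(q_a)=g+(a-1)q_a$ we obtain
$$\Phi\Big(\frac{dq_a}{q_a}\Big)=a\,\frac{dq_a}{q_a}+(1-a)\,\frac{dg}{g}.$$

Let $a_2,\dots,a_m$ be nonzero. Then $\Phi$ maps the module of $\{q_0q_{a_2}\cdots q_{a_m}=0\}$ onto the module of $\{gq_{a_2}\cdots q_{a_m}=0\}$. Both are torsion-free of the same rank, so $\Phi$ is an isomorphism.

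Taking $m=1$ and $M$ scalar on blocks gives (a). Taking $M=\operatorname{diag}(\lambda_k)$ and $g=F_\infty$ replaces $F_0$ by $F_\infty$. After reparametrizing, we can replace any member of a confocal arrangement by any new member. Repeating this gives (b).

### Necessity when $r=1$

Here $M\in Z(g_1)$ is semisimple, and $f_1$ is proportional to $M^{-1}\cdot g_1$. If $m=1$, this is case (a).

For $i>1$, equation (2) reads
$$(M-h_{ii})^*df_i=h_{i1}\,dg_1,\qquad h_{i1}\ne0 .$$
The constant $h_{ii}$ is not an eigenvalue of $M$, since $g_1$ does not define a cone. Hence $df_i=h_{i1}\,dq$, where $q=(M-h_{ii})^{-1}\cdot g_1$. By Euler's formula, $q$ divides $f_i$. So $f_i$ is proportional to $q$.

If an eigenspace of $M$ had dimension at least $2$, then $f_1$ and $f_2$ would be tangent at a zero of $g_1$ in that eigenspace. So all eigenspaces are lines, and we are in case (b).

### Necessity when $r\ge2$

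By Proposition 3, for $i,j\le r$ we can write
$$f_i=\sum_ku_{ik}x_k^e,\qquad g_j=\sum_kv_{jk}x_k^e,\qquad\theta_j(x_k^e)=\tau_{jk}x_k^e ,$$
with all $u_{ik},v_{jk}$ nonzero. Equation (1) becomes
$$u_{ik}=\frac{h_{ij}v_{jk}}{\tau_{jk}-c_{ij}}. \tag{10}$$

For fixed $j$, the numbers $\tau_{jk}$ are distinct. Otherwise $f_1$ and $f_2$ would be tangent at a point of a coordinate line. So (10) says that $f_1,\dots,f_r$ and $g_j$ lie in a confocal family. This family is determined by $f_1$ and $f_2$, and is therefore independent of $j$.

Normalize so that $f_i=F_{a_i}$ and $g_j=F_{b_j}$ for $i,j\le r$, with all parameters finite. Then (10) gives
$$\tau_{jk}=\sigma_j+\frac{\rho_j}{\lambda_k-b_j},\qquad \rho_j\ne0 .$$

It remains to show that each common component $f=f_i$, $i>r$, belongs to the family. By (3), $M-h_{ii}$ is diagonal with entries $R(\lambda_k)$, where
$$R(z)=\rho_0+\sum_{j\le r}\frac{\rho_j}{z-b_j}$$
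for some constant $\rho_0$.

Take a general point $x$ of $\{f=0\}$. Its coordinates are nonzero. The numbers $\xi_k=x_k\,\partial_kf(x)/e$ have sum zero and are not all zero. Define
$$\Xi(z)=\sum_k\frac{\xi_k}{\lambda_k-z},\qquad F(z)=\sum_k\frac{x_k^e}{\lambda_k-z},\qquad E(z)=\sum_{j\le r}\frac{h_{ij}(x)}{z-b_j}.$$
Equations (1) and (2), evaluated at $x$, say
$$\rho_j\,\Xi(b_j)=h_{ij}(x)F(b_j),\qquad R(\lambda_k)\,\xi_k=E(\lambda_k)\,x_k^e .$$
Thus $R\Xi-EF$ has no poles. It vanishes at infinity, so $R\Xi=EF$.

Multiply $R$ and $E$ by $\prod_j(z-b_j)$, and multiply $\Xi$ and $F$ by $\prod_k(\lambda_k-z)$. This gives a polynomial identity
$$R_1\Xi_1=E_1F^{\sharp}.$$
Here $R_1\neq0$ is independent of $x$. Also $\Xi_1\ne0$ has degree at most $n-1$, and $F^\sharp(\lambda_k)\ne0$ for every $k$.

Suppose that $f$ is not in the family. Then the general point $x$ lies neither on $F_\infty$ nor on any of the finitely many $F_a$ with $R_1(a)=0$. So $F^\sharp$ has degree $n$ and is coprime to $R_1$. It must divide $\Xi_1$, which is impossible. This proves Theorem A. ∎

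## 6. Proof of Theorem C

### Two properties of a general form

Fix an irreducible hypersurface $W$. A general form $f$ of degree $e\ge8$ has the following properties.

* **(G1)** The second partial derivatives $\partial_k\partial_lf$, $k\le l$, have no nontrivial relation with quadratic coefficients.
* **(G2)** If $X\in\operatorname{End}V$ and $X(f)$ vanishes on $W$, then $Xx=0$ for all $[x]\in W$.

Both conditions are open, so one example of each suffices.

*Example for (G1).* Choose linear forms $\ell_p$ whose squares form a basis of $S_2$. Let $Q_p$ be the dual basis of second-order differential operators with constant coefficients. Take $f=\sum_p\ell_p^e$. Then $Q_pf$ is a nonzero multiple of $\ell_p^{e-2}$.

Suppose $\sum_pq_p\ell_p^{e-2}=0$ with $q_p\in S_2$. For $p'\ne p$, the operator $Q_p^3$ kills $S_2\ell_{p'}^{e-2}$, because its symbol vanishes to order at least three at $\ell_{p'}$.

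It is injective on $S_2\ell_p^{e-2}$. Indeed, take $\ell_p=x_0$. On the terms of highest degree in the other variables, it acts as a nonzero multiple of $\partial_0^6$, and $e-2\ge6$. Thus every $q_p$ is zero.

*Example for (G2).* Take $f=x_1^e+\dots+x_n^e+x_0x_1^2x_2^{e-3}$. Comparing monomials shows that its partial derivatives have no linear syzygy modulo $x_0$. This settles the case where $W$ is a hyperplane.

It also shows that $X(f)\in(x_0^2)$ forces $X=0$. Indeed, first $X=x_0\partial_v$, and then $\partial_vf\in(x_0)$ gives $v=0$.

For $d\ge2$, the hypersurfaces of degree $d$ whose equation divides $X(f)$ for some $X\ne0$ form a closed set. This set does not contain $x_0^d$. Every projective orbit of hypersurfaces of degree $d$ has $x_0^d$ in its closure. So some translate of $f$ satisfies (G2) for $W$.

### The first assertion

Let $f=f_1$ satisfy (G1), and satisfy (G2) for each component $f_2,\dots,f_m$ of $D_0$. Put $D=D_0\cup\{f=0\}$, and let $\Phi:N_D\to N_{D'}$ be as in Section 2. The inverse of $\Phi$ gives equations
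$$\theta_i'(g_j)=c'_{ji}g_j+h'_{ji}f_i . \tag{11}$$

The composite of the lifts of $\Phi$ and $\Phi^{-1}$ to the resolutions (0) is homotopic to the identity. The relation $f\omega_1-df$ has all its coefficients in $(x_0,\dots,x_n)$. Therefore $\sum_jh_{1j}h'_{j1}=1$.

So for some $j$, both $h_{1j}$ and $h'_{j1}$ are nonzero constants. By (1), (11) and Euler's formula, there are $X,X'\in\operatorname{End}V$ with $g_j=X(f)$ and $f=X'(g_j)$.

Put $L=(XX'-1/e)/(e-1)$. Euler's formula turns $X'(X(f))=f$ into
$$\sum_{k,l}\big((Xx)_k(X'x)_l+(Lx)_kx_l\big)\,\partial_k\partial_lf=0 .$$
By (G1), $Xx\cdot X'x=-Lx\cdot x$ in $\operatorname{Sym}^2V$ for every $x$. Unique factorization shows that $Xx$ or $X'x$ lies in $\mathbb Cx$. Since $V$ is an irreducible variety, $X$ or $X'$ is scalar. Thus $g_j$ is proportional to $f$.

For $i>1$, equation (11) and (G2) now show that $\theta_i'$ acts as a scalar on $\{f_i=0\}$. By Lemma 1, applied to $\Phi^{-1}$, this hypersurface is a component of $D'$. Hence $D\subset D'$. The degrees agree, so $D=D'$.

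### The second assertion

By the first assertion, we may assume that all $d_i\le7$. It suffices to prove generic Torelli when
$$m\ge\binom{n+7}{7}+(n+1)^2 .$$

Consider pairs $([g],\theta)$ where $g$ is irreducible of degree at most $7$ and $\theta$ does not act as a scalar on $\{g=0\}$. They form a constructible family of dimension less than $m$.

For each pair and each $d\ge1$, consider the forms $f\in S_d$ such that $f$ and $\theta(f)$ are dependent modulo $g$. They form a proper closed subset. To see that it is proper, choose $x$ with $g(x)=0$ and $\theta x\notin\mathbb Cx$, and take a general $f$ vanishing at $x$.

So each pair imposes at least $m$ conditions on $(f_1,\dots,f_m)$. A general tuple therefore satisfies (1) for no such pair. By Lemma 1, every component of $D'$ is a component of $D$, so $D'=D$. ∎

**Example 6.** Theorems A and B fail if hyperplanes are allowed. Let $e\ge4$ and
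$$f=\tfrac1e\sum_kx_k^e,\qquad g=f-(x_0-x_1)x_0^{e-1}.$$
Put $D=\{(x_0-x_1)f=0\}$ and $D'=\{x_0g=0\}$. Eliminating the linear relation in (0) and splitting off $S$ presents both logarithmic sheaves as the cokernel of
$$\mathcal O(-e)\longrightarrow\mathcal O(-1)^n\oplus\mathcal O,$$
with entries
$$x_0^{e-1}+x_1^{e-1},\quad x_2^{e-1},\ \dots,\ x_n^{e-1},\quad (x_0-x_1)x_0^{e-1}.$$
The entries have no common zero, so both divisors are SNC. Yet $f$ and $g$ are not projectively equivalent: their second partial derivatives span spaces of dimensions $n+1$ and $n+2$.

## 7. Gale duality does not preserve stability

Dolgachev conjectured that, for a hyperplane arrangement $\mathcal A$, the sheaf $\tilde\Omega^1(\log\mathcal A)$ is stable if and only if the sheaf of the associated (Gale dual) arrangement is stable [D, §4].

**Proposition 7.** *The sheaf of the Hesse arrangement of $12$ lines is not slope-semistable. The sheaf of its associated arrangement in $\mathbb P^8$ is slope-stable.*

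*Proof.* The Hesse arrangement has $9$ quadruple points and $12$ double points. By the Chern class formulas of [D, §4], the double dual of its sheaf has $c_1=9$ and $c_2=39-21=18$. So $c_1^2-4c_2>0$. By Schwarzenberger's inequality, the sheaf is not slope-semistable.

Let $\ell_1,\dots,\ell_{12}$ be the equations of the lines, and let $U\subset\mathbb C^{12}$ be their $9$-dimensional space of relations. Let $W\subset\mathbb C^{12}$ be the subspace of vectors with sum zero. By [D, §4], the associated sheaf on $\mathbb P(U)$ is given by
$$0\to\mathbb C^3\otimes\mathcal O(-1)\to W\otimes\mathcal O\to\mathcal F\to0,$$
where the map at $u\in U$ is $v\mapsto(u_i\ell_i(v))_i$. It has rank $8$ and $c_1=3$.

The map drops rank exactly when $u$ is a relation among concurrent lines. This happens along nine lines of $\mathbb P^8$, which a general $\Pi\cong\mathbb P^6$ avoids.

Let $\mathcal F'\subset\mathcal F$ be saturated of rank $q$, with $1\le q\le7$, and suppose $c_1(\mathcal F')\ge3q/8$. We use exterior powers, as in [BS].

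Suppose $q\le5$. The bundle $\bigwedge^q(\mathcal F|_\Pi)$ has a resolution of length $q$ whose $i$-th term is a sum of copies of $\mathcal O(-i)$. Hence its negative twists have no sections. This forces $c_1(\mathcal F')\le0$, a contradiction.

Suppose $q\ge6$. Then $c_1(\mathcal F')\ge3$. The quotient $\mathcal F/\mathcal F'$ is torsion-free and globally generated with $c_1\le0$, so it is trivial.

A nonzero map $\mathcal F\to\mathcal O$ gives a nonconstant vector $w\in\mathbb C^{12}$ with $\sum_iw_iu_i\ell_i=0$ for all $u\in U$. Then $\ell_i\mapsto w_i\ell_i$ defines an endomorphism of $(\mathbb C^3)^*$. Four of the lines are in general position, so this endomorphism is scalar. Hence $w$ is constant, a contradiction. ∎

## References

[A1] E. Angelini, *Logarithmic bundles of hypersurface arrangements in $\mathbf P^n$*, arXiv:1304.5709.

[A2] E. Angelini, *Logarithmic bundles of multi-degree arrangements in $\mathbf P^n$*, arXiv:1410.8770.

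[B] O. Benoist, *Séparation et propriété de Deligne–Mumford des champs de modules d'intersections complètes lisses*, J. London Math. Soc. 87 (2013).

[BHM] E. Ballico, S. Huh, F. Malaspina, *A Torelli type problem for logarithmic bundles over projective varieties*, arXiv:1309.7192.

[BS] G. Bohnhorst, H. Spindler, *The stability of certain vector bundles on $\mathbb P^n$*, Lecture Notes in Math. 1507 (1992), 39–50.

[CHKS] F. Catanese, S. Hoşten, A. Khetan, B. Sturmfels, *The maximum likelihood degree*, Amer. J. Math. 128 (2006).

[D] I. Dolgachev, *Logarithmic sheaves attached to arrangements of hyperplanes*, arXiv:math/0508044.

[DK] I. Dolgachev, M. Kapranov, *Arrangements of hyperplanes and vector bundles on $\mathbb P^n$*, Duke Math. J. 71 (1993), 633–664.

[FMV] D. Faenzi, D. Matei, J. Vallès, *Hyperplane arrangements of Torelli type*, Compos. Math. 149 (2013); arXiv:1011.4611.

[H] D. K. Harrison, *A Grothendieck ring of higher degree forms*, J. Algebra 35 (1975).

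[UY] K. Ueda, M. Yoshinaga, *Logarithmic vector fields along smooth divisors in projective spaces*, Hokkaido Math. J. 38 (2009).

[V] J. Vallès, *Nombre maximal d'hyperplans instables pour un fibré de Steiner*, Math. Z. 233 (2000), 507–514.
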